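\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\vol{\mathop{\mathrm{Vol}}\nolimits}

\title[Existence of volume minimizers]{Existence of volume minimizers in conformally K\"ahler, Einstein-Maxwell geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Futaki and Ono showed that the Killing potentials for which the obstruction to conformally K\"ahler, Einstein-Maxwell metrics vanishes are the critical points of a volume functional. In general this functional is neither convex nor proper. We prove that it nevertheless attains its minimum for every K\"ahler class on every compact K\"ahler surface, and on every compact toric manifold. We then disprove the two natural extensions of this result. There is a smooth rational threefold with a K\"ahler class for which the functional has no critical point. There is also a smooth toric surface with a K\"ahler class in which the Einstein-Maxwell equation has no solution, whatever the Killing potential.
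\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $m\ge2$. A conformally K\"ahler, Einstein-Maxwell metric (cKEM metric) on $M$ is a Hermitian metric $\tilde g=f^{-2}g$ such that

(a) $g$ is K\"ahler,

(b) $f$ is a positive Killing potential, that is, $J\mathrm{grad}_gf$ is Killing,

(c) $\tilde g$ has constant scalar curvature.

\noindent
When $f$ is constant, $g$ is a constant scalar curvature K\"ahler (cscK) metric. When $m=2$, a cKEM metric solves the Riemannian Einstein-Maxwell equations \cite{L1}.

Such metrics were constructed on Hirzebruch surfaces by LeBrun \cite{L1}, \cite{L2} and Viza de Souza \cite{VdS}, on ruled surfaces by Koca and T{\o}nnesen-Friedman \cite{KT}, and on projective bundles by Apostolov, Maschler and T{\o}nnesen-Friedman \cite{AMT}. Apostolov and Maschler \cite{AM} attached to a K\"ahler class and a potential $f$ an obstruction, the cKEM-Futaki invariant. Once $f$ is chosen, existence is governed by weighted K-stability; see the recent work of Jubert and Pan \cite{JP}. The choice of $f$ is the subject of the volume minimization theorem of Futaki and Ono \cite{FO}, which identifies the potentials with vanishing invariant as the critical points of a functional. That theorem does not say whether there is a critical point. To our knowledge this has been decided only for special manifolds and classes, such as those above; see the survey \cite{Fu}.

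The purpose of this paper is to answer this question. Let us first recall what happens in related problems. For K\"ahler-Ricci solitons \cite{TZ} and Sasaki-Einstein metrics \cite{MSY} the volume functional is proper, so it has a minimum. In the toric case the minimum always carries a solution \cite{WZ}, \cite{FOW}. Critical points also always exist for constant scalar curvature Sasaki metrics, by Boyer, Huang and Legendre \cite{BHL}, and for constant $\mu$-scalar curvature metrics, by Inoue \cite{In}. All of these arguments rest on properness, which fails in the cKEM problem.

To state our results, fix a K\"ahler class $\Omega$, a maximal torus $G$ of the reduced automorphism group, and a $G$-invariant K\"ahler metric $g$ in $\Omega$. Let $\mathcal P$ be the cone of positive Killing potentials of elements of $\mathrm{Lie}(G)$, positive constants included. For $f\in\mathcal P$ let $S(f)$ and $\vol(f)$ be the total scalar curvature and the volume of $f^{-2}g$, and put
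$$
V(f)=\frac{S(f)}{\vol(f)^{(m-1)/m}}.
$$
This function is scale invariant and does not depend on $g$. By \cite{FO} (see also \cite[Section 3]{FO3}), $f$ is a critical point of $V$ if and only if the cKEM-Futaki invariant of $(\Omega,f)$ vanishes. On the slice $S=\vol$ used in \cite{FO} we have $\vol=V^m$. So, when $V>0$, minimizing $V$ is the same as minimizing the volume. Let $Y_m$ be the Yamabe constant of the round sphere $S^{2m}$; thus $Y_2=8\sqrt6\,\pi$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $m=2$ or that $M$ is toric. Then, for every K\"ahler class $\Omega$, the function $V$ attains its minimum on $\mathcal P$. In particular, the cKEM-Futaki invariant vanishes for some positive Killing potential. If some element of $\mathcal P$ has an isolated minimum point, as is always the case for toric $M$, then $\min V<Y_m$. Otherwise $V$ is proper on $\mathcal P/\mathbf R_{>0}$.
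\end{thm}

The constant $Y_2$ is optimal (Remark \ref{sharp}). The hypothesis of Theorem \ref{main} cannot be dropped: the conclusion fails in the first dimension not covered.

\begin{thm}\label{threefold}
There is a smooth rational projective threefold with a K\"ahler class for which $V$ has no critical point. Thus the cKEM-Futaki invariant is nonzero for every $f\in\mathcal P$.
\end{thm}

In view of \cite{WZ}, \cite{FOW} and LeBrun's results on Hirzebruch surfaces, one may hope that on a toric manifold at least one critical point carries a cKEM metric. This is false already for surfaces.

\begin{thm}\label{nometric}
There is a smooth projective toric surface with a K\"ahler class $\Omega$ such that the constants are the only critical points of $V$, and $\Omega$ contains no cscK metric. There is no cKEM metric $f^{-2}g$ with $g$ in $\Omega$, invariant or not.
\end{thm}

Classes without cKEM metrics were known on ruled surfaces of genus at least two \cite{La2}, \cite{AMT}. Toric classes without cscK metrics go back to Donaldson \cite{Do}, and we borrow his idea of concentrating the boundary measure on short edges. The new difficulty is to exclude all nonconstant potentials, including those concentrating at arbitrarily small scales. The proof of Theorem \ref{main} follows the strategy of Aubin \cite{Au} and Schoen \cite{Sc} for the Yamabe problem. Only Killing potentials are available as test functions, however, and the strict inequality has to come from the geometry of the moment map.

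Section 2 contains the proof of Theorem \ref{main}. The threefold is constructed in section 3, and the toric surface in section 4.

\section{Proof of Theorem \ref{main}}

Throughout the paper $\kappa$ and $C$ denote positive constants which may change from line to line. Write $\Box=\mathrm{tr}\,\mathrm{Hess}$. We have $\vol(f)=\int_Mf^{-2m}dv_g$ and
\begin{equation}\label{S}
\begin{split}
S(f)&=\int_M\big(s_gf^2+2(m-1)(2m-1)|df|^2\big)f^{-2m}dv_g\\
&=\int_M\big(s_gf+2(m-1)\Box f\big)f^{1-2m}dv_g .
\end{split}
\end{equation}
If $M$ is toric with Delzant polytope $\Delta$, then $\mathcal P$ consists of the affine functions positive on $\Delta$, and (see \cite{AM})
\begin{equation}\label{toric}
\vol(f)=(2\pi)^m\int_\Delta f^{-2m}d\mu,\qquad
S(f)=2(2\pi)^m\int_{\partial\Delta}f^{2-2m}d\sigma .
\end{equation}
Here $d\mu$ is Lebesgue measure and $d\sigma$ is the lattice measure on the facets.

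If $t$ is the Hamiltonian of an effective holomorphic circle action, define a density $\rho$ and a measure $\nu$ on $\mathbf R$ by
\begin{equation}\label{DH}
\begin{split}
\int_M\varphi(t)\,dv_g&=(2\pi)^m\int\varphi\rho\,dt,\\
\int_M\big(s_g\varphi(t)-\varphi'(t)\Box t\big)dv_g&=2(2\pi)^m\int\varphi\,d\nu .
\end{split}
\end{equation}
By \eqref{S}, formulae \eqref{toric} hold for affine functions $f$ of $t$, with $\rho\,dt$ and $d\nu$ in place of $d\mu$ and $d\sigma$. In the toric case $\rho\,dt$ and $\nu$ are the images of $\mu$ and $\sigma$ under $t$. For polynomial $\varphi$, the left sides of \eqref{DH} are integrals of a polynomial in the equivariant K\"ahler class, multiplied in the second case by the equivariant first Chern class. So $\rho$ and $\nu$ can be computed by localization \cite{AB}.

We begin with the boundary values of $V$, in any dimension. Recall that a Killing potential is a Morse-Bott function whose minimum set is a connected complex submanifold \cite{At}.

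\begin{prop}\label{boundary}
Let $f_j\in\mathcal P$ converge to $f\ne0$ with $\min f=0$, and let $Z$ be the zero set of $f$. If $\dim Z>0$, then $V(f_j)\to\infty$. If $Z$ is a point, and $\lambda_1,\dots,\lambda_m$ are the eigenvalues of the Hermitian Hessian of $f$ there, then
$$
V(f_j)\to Y_m\,\frac{\lambda_1+\dots+\lambda_m}{m(\lambda_1\cdots\lambda_m)^{1/m}}\ \ge\ Y_m .
$$
\end{prop}

\begin{proof}
Let $c_j=\min f_j=f_j(p_j)$. We may assume $p_j\to p\in Z$. In normal coordinates at $p_j$, the functions $f_j(\sqrt{c_j}\,\xi)/c_j$ converge locally smoothly to $1+q(\xi)$, where $q$ is half the Hessian of $f$ at $p$.

Suppose $\dim Z>0$. Then $q$ is degenerate, and Fatou's lemma gives $c_j^m\vol(f_j)\to\infty$. On $Z$ we have $\Box f>0$ and $f=0$. Hence $s_gf_j+2(m-1)\Box f_j\ge\kappa$ on a fixed neighbourhood of $Z$, outside of which $f_j\ge\kappa$. By \eqref{S}, $S(f_j)\ge\kappa c_j\vol(f_j)-C$. Therefore $V(f_j)\ge\kappa c_j\vol(f_j)^{1/m}-o(1)\to\infty$.

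Suppose $Z=\{p\}$. Then $f_j\ge c_j+\kappa\,\mathrm{dist}(\cdot,p_j)^2$. The term containing $s_g$ in the first line of \eqref{S} is $o(c_j^{1-m})$, and dominated convergence gives
$$
V(f_j)\to\frac{2(m-1)(2m-1)\int_{\mathbf C^m}|dq|^2(1+q)^{-2m}}{\big(\int_{\mathbf C^m}(1+q)^{-2m}\big)^{(m-1)/m}} .
$$
For $q=|z|^2$ this is $Y_m$, since $(1+q)^{-2}|dz|^2$ is a round metric. For $q=\sum\lambda_i|z_i|^2$ the substitution $w_i=\sqrt{\lambda_i}z_i$ gives the stated value.
\end{proof}

\begin{lem}\label{toriclem}
If $M$ is toric, then $\inf V<Y_m$.
\end{lem}

\begin{proof}
Choose lattice coordinates in which $\Delta$ lies in the orthant $Q=\{\mu_i\ge0\}$ and agrees with $Q$ near $0$. Put $t=\sum\mu_i$, $h=\max_\Delta t$ and $\Sigma=Q\cap\{t\le h\}$, so that $\Delta\subset\Sigma$. We claim that for every continuous $\varphi\ge0$
\begin{equation}\label{perim}
\int_{\partial\Delta}\varphi(t)\,d\sigma\le\int_{\partial\Sigma}\varphi(t)\,d\sigma .
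\end{equation}
For $i<j$ let $\pi_{ij}$ be the projection along $e_i-e_j$, which preserves $t$. Let $n^F$ be the primitive normal of a facet $F$. Almost every point of $\pi_{ij}\Delta$ is covered twice by $\partial\Delta$, so
$$
\sum_{F\subset\partial\Delta}|n^F_i-n^F_j|\int_F\varphi(t)\,d\sigma=2\int_{\pi_{ij}\Delta}\varphi(t)\le2\int_{\pi_{ij}\Sigma}\varphi(t),
$$
where the quotient has its lattice measure. The same identity holds for $\Sigma$. Now sum over $i<j$. An integer vector $n$ whose entries are not all equal satisfies $\sum_{i<j}|n_i-n_j|\ge m-1$, with equality for the coordinate vectors. This proves \eqref{perim} for the facets not contained in $\{t=h\}$. A facet of $\Delta$ in $\{t=h\}$ is contained in the top facet of $\Sigma$, and the claim follows.

Take $f=c+t$ with $c\to0$. By homogeneity, $\int_{\partial Q}f^{2-2m}d\sigma=\alpha c^{1-m}$ and $\int_Qf^{-2m}d\mu=\beta c^{-m}$ with $\alpha,\beta>0$. By \eqref{perim},
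\begin{align*}
\int_{\partial\Delta}f^{2-2m}d\sigma
&\le\alpha c^{1-m}-\frac{m}{(m-2)!}\int_h^\infty\frac{t^{m-2}\,dt}{(c+t)^{2m-2}}+\frac{h^{m-1}(c+h)^{2-2m}}{(m-1)!}\\
&=\alpha c^{1-m}-\frac{h^{1-m}}{(m-2)!}+o(1).
\end{align*}
Both integrals in \eqref{toric} differ from those for $Q$ by $O(1)$, and $V(c+t)\to Y_m$ by Proposition \ref{boundary}. Hence
$$
V(c+t)\le Y_m(1-\kappa c^{m-1})(1+O(c^m))<Y_m
$$
for small $c$.
\end{proof}

\begin{lem}\label{surfacelem}
Suppose that $m=2$, that $G$ is a circle, and that a Hamiltonian $t$ of $G$ has an isolated minimum. Then $\inf V<Y_2$.
\end{lem}

\begin{proof}
Normalize $t(M)=[0,h]$. Fixed points at levels in $(0,h)$ are isolated, because a fixed curve has only one normal weight and is therefore extremal.

We first show that $\{t=h\}$ is a curve. Otherwise all fixed points are isolated. Then $M$ is uniruled with $b_1=0$, hence rational. So $M$ is obtained from $\mathbf{CP}^2$ or a Hirzebruch surface by blowing up $G$-fixed points, and on that surface $G$ lies in a $2$-torus. No intermediate surface contains a curve of $G$-fixed points, since its strict transform would be such a curve in $M$. Thus at each stage the $2$-torus fixes all the $G$-fixed points, and it lifts to $M$. This contradicts the maximality of $G$.

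Let $2\pi\ell$ and $\chi\le2$ be the area and the Euler number of the curve $\{t=h\}$. Localization gives the following description of \eqref{DH}. The function $\rho$ is continuous and piecewise linear on $[0,h]$, with $\rho(0)=0$ and $\rho(h)=\ell$. Further $\nu=\ell\delta_h+w\,dt$, where $w$ is a step function equal to $\chi$ just below $h$. An isolated fixed point with weights $a,b$ contributes a jump $1/(ab)$ to $\rho'$ and a jump $1/a+1/b$ to $w$.

At the minimum $ab\ge1$, and at the interior points $ab<0$. So $\rho$ is concave with $\rho'(0)\le1$. It follows that $\ell\le h$ and $\rho\ge\ell t/h$.

The interior fixed points are joined by gradient spheres into disjoint ascending chains which end on $\{t=h\}$ (cf. \cite{Ka}). The points of one chain above a given level have weights $(-k_0,k_1),\dots,(-k_{r-1},k_r)$ with $k_r=1$. Their jumps of $w$ add up to $1-1/k_0\ge0$. Hence $w\le\chi\le2$.

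Let $f$ be affine in $t$, with $f(0)=x$ and $f(h)=1$. We obtain
$$
\int f^{-2}d\nu\le\frac{2h}x+\ell,\qquad\int f^{-4}\rho\,dt\ge\frac{\ell h(2x+1)}{6x^2}.
$$
For $x=2h/\ell-1$ this gives $V(f)\le4\pi\sqrt{24-6\ell/h}<8\sqrt6\,\pi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The slice $\int_Mf\,dv_g=1$ of $\mathcal P$ is a bounded convex set, and its boundary consists of potentials with minimum $0$. If no potential has an isolated minimum, $V$ is proper by Proposition \ref{boundary}. Otherwise $\inf V<Y_m$ by Lemma \ref{toriclem} or Lemma \ref{surfacelem}, since a surface with $\dim G=2$ is toric. By Proposition \ref{boundary}, a minimizing sequence stays away from the boundary.
\end{proof}

\begin{rem}\label{sharp}
Take $\mathbf{CP}^1\times\mathbf{CP}^1$ with polytope $[0,p]\times[0,1]$, $p\ge2$. By \cite[Section 4.2]{FO}, every critical point depends only on $\mu_1$. For such $f$ put $r=f(0)/f(p)+f(p)/f(0)$. Then $V^2=48\pi^2(2p+r)^2/(p(r+1))$. Hence $\min V^2=192\pi^2(2-1/p)$, which tends to $Y_2^2$ as $p\to\infty$.
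\end{rem}

\section{An example without critical points}

We first find a circle action on a toric threefold for which $V$ is monotone. We then blow up points to make this circle a maximal torus.

For a large integer $n$ consider the Delzant polytope
$$
\mu_1,\mu_2\ge0,\qquad0\le\mu_3\le1,\qquad\mu_1+\mu_2\le n^2+n^3\mu_3
$$
of a $\mathbf{CP}^2$-bundle over $\mathbf{CP}^1$, and the Hamiltonian $t=\mu_1+\mu_2+n\mu_3$. Put $k=n^3+n$ and $h=k+n^2=\max t$. On $[0,h]$ the measure $\nu$ has density
$$
\nu(t)=t\,1_{[0,n^2]}+(t-n)_++r(t).
$$
The first two terms come from the facets $\mu_3=0,1$. The remaining facets give $0\le r\le4\min\{1,t/n\}$, with $r=2t/n$ on $[0,n]$. Also
$$
\rho(t)=\frac{t^2-(t-n)_+^2}{2n}\quad(t\le n^2),\qquad
\rho(t)=\frac{h-t}k\,\big(t-O(n)\big)\quad(t\ge n^2),
$$
and $\rho\le t$ everywhere.

Up to scale, the positive potentials of the circle are $f=Z(1-t/h)+t/h$ with $Z>0$. Let $E_\rho$ and $E_\nu$ denote means with respect to $f^{-6}\rho\,dt$ and $f^{-4}d\nu$. Then
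\begin{equation}\label{Lambda}
\Lambda(Z):=Z\frac{d}{dZ}\log V=4(E_\rho-E_\nu)\Big[\frac{Z(1-t/h)}f\Big],
\end{equation}
and the function in brackets takes values in $[0,1]$.

\begin{lem}\label{mono}
For each large $n$ there is $\kappa>0$ with $\Lambda(Z)\ge\kappa\min\{1,Z^2\}$ for all $Z>0$.
\end{lem}

\begin{proof}
For $Z<1$, $f$ is proportional to $c+t$ with $c=hZ/(1-Z)$, and $\Lambda$ has the sign of $\partial V/\partial c$. We let $n\to\infty$ in three regimes.

(1) Let $b=c/n\le C$, and put $t=ns$. Then $\nu/n\to s+(s-1)_+$ and $2\rho/n\to s^2-(s-1)_+^2$, both dominated by a multiple of $s$. For each $n$, $\nu$ and $\rho$ are exact multiples of $s$ and $s^2$ on $[0,1]$. Hence
$$
V=\mathrm{const}\cdot(1+b^2R_n(b))\,(1+b^3Q_n(b))^{-2/3},
$$
where $R_n$ and $Q_n$ are integrals over $s\ge1$. They converge in $C^1[0,C]$ to $(1+b)^{-2}$ and $-(1+b)^{-3}$. So $\partial_b\log V\ge\kappa b$ on $(0,C]$ for large $n$.

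(2) Let $c/n\to\infty$, $c/h\to0$ and $n^2/c\to b\in[0,\infty]$. Put $t=cs$ and $\theta=1/(1+s)$. Then $\rho/c\to s$ and $\nu/c\to s(1+1_{[0,b]})$, again with domination. We have $c\,\partial_c\log V=4(E_\rho\theta-E_\nu\theta)$, and $E_\rho\theta\to2/3$. The limit of $E_\nu\theta$ is less than $2/3$, because
$$
\int_0^\infty s\theta^4\big(\theta-\tfrac23\big)ds=-\frac1{36},\qquad
\int_0^bs\theta^4\big(\theta-\tfrac23\big)ds\le\int_{2/3}^1(1-\theta)\big(\theta-\tfrac23\big)d\theta=\frac1{162}.
$$
So $\partial V/\partial c>0$ for large $n$.

(3) Let $Z\ge Z_0>0$, and put $t=hs$. The functions $\nu/h$ and $\rho/(h(1-s))$ are bounded and tend to $s$, uniformly on $[\delta,1]$ for each $\delta>0$. For the limit densities, $V$ is a constant multiple of $Z^{2/3}(1+2Z)(3+4Z+3Z^2)^{-2/3}$. By \eqref{Lambda}, uniformly on $[Z_0,\infty)$,
$$
\Lambda(Z)\to\frac{2Z}{1+2Z}+\frac{2(1-Z^2)}{3+4Z+3Z^2}.
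$$
This function is positive and tends to $1/3$ as $Z\to\infty$.

Every sequence $(n,Z_n)$ with $n\to\infty$ has a subsequence in one of these regimes. So $\Lambda>0$ everywhere for large $n$. The lower bounds near $Z=0$ and $Z=\infty$ follow from (1) and (3).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{threefold}]
Fix such an $n$. Suppose that we blow up a fixed point $q$ of the circle, giving the exceptional divisor size $\varepsilon$. By the cohomological description of \eqref{DH}, the changes in $\rho$ and $\nu$ depend only on $\varepsilon$, $t(q)$ and the weights at $q$. They are therefore the same as when a simplex of size $\varepsilon$ is cut from a toric corner with these weights.

If $0<t(q)<h$, the changes have total variation $O(\varepsilon^2)$ and are supported away from $0$ and $h$. If $q$ is a vertex of the original polytope with $t(q)=h$, its weights are $(0,-1,-k)$, and $t$ is nonconstant on each facet of the simplex. Then $\nu$ changes by $O(\varepsilon)$ and $\rho$ by $O(\varepsilon)(h-t)$, and only near $h$. These are relative changes of size $O(\varepsilon)$. For $Z\le1$ we have $S\ge\kappa Z^{-2}$ and $\vol\ge\kappa Z^{-3}$. So in both cases \eqref{Lambda} shows that $\Lambda$ changes by $O(\varepsilon)\min\{1,Z^2\}$. Thus Lemma \ref{mono} survives one small blow-up at a top vertex, followed by finitely many successively smaller blow-ups at interior levels.

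Let $\chi_0,\chi_1,\chi_2$ be the edge directions at a top vertex, with weights $0,-1,-k$. For $j=0,\dots,k-1$ in turn, blow up the vertex with edge directions $\chi_0-j\chi_1,\ \chi_1,\ \chi_2-j\chi_1$. The result is a toric threefold $X$. The fixed set of the circle in $X$ has two curves $C_1,C_2$ at interior levels among its components. The curve $C_1$ is the edge $\mu_3=0$, $\mu_1+\mu_2=n^2$, and $C_2$ is the new edge of direction $\chi_2-k\chi_1$. The torus $T^3$ acts on them by the independent characters $\pm\chi_0$ and $\pm(\chi_2-k\chi_1)$. Let $M$ be the blow-up of $X$ at three points of each curve, with a K\"ahler class in which $\Lambda>0$.

It remains to show that the circle is a maximal torus. A torus $G\subset\mathrm{Aut}^0(M)$ containing it descends to $X$, preserves $C_1$ and $C_2$, and fixes the six points. So $G$ acts trivially on both curves. Within the identity component of the centralizer of the circle in $\mathrm{Aut}^0(X)$, which also preserves both curves, $G$ is conjugate to a subtorus of $T^3$. This subtorus lies in the kernels of two independent characters. Hence $\dim G=1$, and $V$ has no critical point on $\mathcal P$.
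\end{proof}

\section{A toric surface without cKEM metrics}

\subsection{The polygons and their limit}

For $N\ge2$ and $\varepsilon>0$, let $\Delta_{N,\varepsilon}$ be the convex polygon, symmetric in both coordinate axes, whose edge vectors from the bottom edge to the right edge are
$$
9(1,0),\ \ \varepsilon(2,1),\ \varepsilon(3,2),\ \dots,\ \varepsilon(N,N-1),\ \ 7(N+1,N),\ \ \varepsilon(1,1),\ \ 26(0,1).
$$
Consecutive primitive vectors have determinant $1$, so $\Delta_{N,\varepsilon}$ is Delzant. We call the edges of $\sigma$-measure $\varepsilon$ minor, and the other eight edges main. Setting $\varepsilon=0$ gives an octagon $O_N$, with four long edges of measure $7$ and four short edges of measure $9$ or $26$.

Formulae \eqref{toric} define $V$ for any polygon with a measure $\sigma$ on its boundary. We rescale all polygons by $1/(7N)$, carrying $\sigma$ along. This multiplies $V$ by a constant. As $N\to\infty$, $O_N$ converges to the square $D=\{|\mu_1|+|\mu_2|\le1\}$. The limit measure consists of uniform mass $7$ on each side, atoms $26$ at $(\pm1,0)$, and atoms $9$ at $(0,\pm1)$. It satisfies
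\begin{equation}\label{unstable}
\frac{\int_{\partial D}|\mu_2|\,d\sigma}{\sigma(\partial D)}=\frac{32}{98}<\frac13=\frac{\int_D|\mu_2|\,d\mu}{\mu(D)} .
\end{equation}

\begin{lem}\label{square}
Up to scale, the only critical point of $V$ for $D$ is $f=1$, and it is a nondegenerate local minimum.
\end{lem}

\begin{proof}
Let $f=1+u\mu_1+v\mu_2$, and put $A=1-u^2$, $B=1-v^2$, so that $A,B\in(0,1]$. Direct integration gives
$$
\int_{\partial D}\frac{d\sigma}{f^2}=\frac{28}{AB}+\frac{52(2-A)}{A^2}+\frac{18(2-B)}{B^2},\qquad
\int_D\frac{d\mu}{f^4}=\frac{2(2A+2B-AB)}{3A^2B^2}.
$$
So $V$ is a constant multiple of
$$
W=\frac{14+26(2-A)B/A+9(2-B)A/B}{\sqrt{2A+2B-AB}} .
$$
The vector field $A\partial_A+B\partial_B$ strictly decreases the numerator and increases the denominator. Hence there is no critical point with $uv\ne0$. On $A=1$, $\partial_BW$ has the sign of $99+26B-54/B-72/B^2\le-1$. On $B=1$, $\partial_AW$ has the sign of $48+9A-156/A-208/A^2<0$. This excludes $uv=0$ unless $u=v=0$, and shows that the Hessian there is positive definite.
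\end{proof}

We have to show that approximating $D$ creates no critical points near the boundary of $\mathcal P$.

\subsection{The derivative in the direction of the constants}

For a nonconstant positive affine function $f$ on a polygon, put
$$
c=\min f,\qquad t=f-c,\qquad h=\max t,\qquad\theta=c/f,
$$
$$
\bar\theta=\frac{\int\theta^5d\mu}{\int\theta^4d\mu},\qquad\gamma=2\bar\theta-1,\qquad\Phi=\int\theta^2(\theta-\bar\theta)\,d\sigma .
$$
The derivative of $V(f+s)$ at $s=0$ is a negative multiple of $\Phi$. So $\Phi=0$ at critical points. An edge of measure $L$, at whose ends $\theta$ equals $\alpha$ and $\beta$, satisfies
\begin{equation}\label{edge}
\int\theta^2d\sigma=L\alpha\beta,\qquad2\int\theta^2(\theta-\bar\theta)\,d\sigma=L\alpha\beta(\alpha+\beta-1-\gamma).
\end{equation}
The density $\rho$ of the image of $\mu$ under $t$ is concave on $[0,h]$. If $\rho$ were $\min\{t,t_1\}$ on $[0,\infty)$, then $\gamma$ would equal $\psi(c/(c+t_1))$, where
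$$
\psi(\tau)=\frac{\tau^2}{1+\tau}.
$$
The limiting cases $\rho=t$ and $\rho=1$ give $\psi(0)$ and $\psi(1)$.

\begin{lem}\label{gamma}
Consider a sequence of polygons and functions with $c/h\to0$.

\noindent$\mathrm{(a)}$ Let $\tau$ be the larger of the values of $\theta$ at the two neighbours of a vertex where $f=c$. If $\tau\to0$, then $\gamma=O(\tau^2)$. If $\tau\to\tau_0>0$, then $\limsup\gamma\le\psi(\tau_0)$.

\noindent$\mathrm{(b)}$ Suppose that the polygons converge to a polygon, that an edge $E$ converges to an edge of the limit, and that $\theta$ tends to $1$ and to $\tau_0>0$ at the ends of $E$. Then $\gamma\to\psi(\tau_0)$.
\end{lem}

\begin{proof}
Normalize $c=1$.

(a) On $[0,1/\tau-1]$ the density $\rho$ equals a multiple of $t$, and beyond this interval it is at most that multiple. The part $t\ge1/\tau-1$ of the measure $\theta^4t\,dt$ has relative weight $O(\tau^2)$. This gives the first assertion. For the second, rescale $\rho$ so that $\rho(1)=1$; then $\rho\le2+t$. A subsequence converges to a nonnegative concave function on $(0,\infty)$, which is necessarily nondecreasing. Its ratio to $\min\{t,1/\tau_0-1\}$ (or to $1$, if $\tau_0=1$) is nondecreasing. Since $\theta$ decreases in $t$, the mean of $\theta$ is at most its mean for this comparison density.

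(b) Take affine coordinates $(\xi,\eta)$ in which $E=[0,1]\times\{0\}$ and the polygon lies in $\eta\ge0$. Stretch $\eta$ so that its coefficient in $f$ is $1$. The stretching factor is comparable to $h$. The polygons stay in a strip $|\xi|\le C$ and converge to $[0,1]\times[0,\infty)$, and $f\to1+(1/\tau_0-1)\xi+\eta$. For this half-strip $\gamma=\psi(\tau_0)$, and dominated convergence applies.
\end{proof}

The next lemma deals with minimal resolutions of corners.

\begin{lem}\label{nef}
Consider an unbounded convex polygon with primitive edge vectors $e_0,\dots,e_{r+1}$, of which the first and last belong to unbounded edges. Suppose $\det(e_j,e_{j+1})=1$ and $e_{j-1}+e_{j+1}=b_je_j$ with $b_j\ge2$. If $f$ is positive and proper, then $\bar\theta\ge1/2$ and $\Phi\ge0$.
\end{lem}

\begin{proof}
Normalize $c=1$ and put $k_j=df(e_j)$. By continuity we may assume that $k_j<0$ for $j\le i$ and $k_j>0$ for $j>i$. Let $\theta_j$ be the value of $\theta$ at the vertex between $e_j$ and $e_{j+1}$, so that $\theta_i=1$. Put
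$$
\omega_j=-\frac1{k_jk_{j+1}},\qquad D_j=k_{j+1}-k_j,\qquad M_p=\sum_j\omega_j\theta_j^p .
$$
Then $\omega_i>0$, and $\omega_j<0$ for $j\ne i$. Since $D_j-D_{j-1}=(b_j-2)k_j$, we have $D_j\ge D_i>0$ for all $j$. Integration by parts gives
$$
\int\theta^{p+2}d\mu=\frac{M_p}{p(p+1)},\qquad\int\theta^{p+1}d\sigma=\frac1p\sum_jD_j\omega_j\theta_j^p\qquad(p\ge1).
$$
In particular $M_p>0$. As $M_3\ge M_2$, we have $\lambda:=2\bar\theta=M_3/M_2\ge1$. Moreover
$$
2\Phi=D_i(M_2-\lambda M_1)+\sum_{j\ne i}(D_j-D_i)\,|\omega_j|\,\theta_j(\lambda-\theta_j).
$$
The sum is nonnegative. The quadratic form $\sum\omega_j\theta_jx_j^2$ has exactly one positive direction, and it is positive on $(1,\dots,1)$ and on $(\theta_j)$. The reversed Cauchy-Schwarz inequality gives $M_2^2\ge M_1M_3$, so the first term is nonnegative too.
\end{proof}

\subsection{The octagon}

We need one elementary inequality.

\begin{lem}\label{alg}
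Let $\{a,a'\}=\{9,26\}$ and $u,v>0$. Put $p=a/(u+a)$ and $q=a'/(v+a')$. Then
$$
\Gamma:=up+vq-(u+v)\Big(\frac{vp^2}a+\frac{uq^2}{a'}\Big)\le\frac{13}2 .
$$
\end{lem}

\begin{proof}
By symmetry let $a=9$ and $a'=26$. Put $X=vp+uq$ and $\delta=1/a-1/a'>0$. Since $(u+v)(vp^2+uq^2)\ge X^2$, we have
$$
\Gamma\le X-\frac{X^2}{26}+(v-u)(q-p)-\delta(u+v)vp^2 .
$$
Here $X-X^2/26\le13/2$ and $q-p=pq(u/a-v/a')$. If $v\le u$, then $(v-u)(q-p)\le0$. If $v>u$, then $q\le3p$, and
$$
(v-u)(q-p)\le\delta(v-u)u\,pq\le\tfrac34\delta v^2p^2\le\delta(u+v)vp^2 .\qedhere
$$
\end{proof}

\begin{prop}\label{octagon}
There are $\kappa,\eta>0$ such that, for all large $N$, every $f$ on $O_N$ with $c\le\eta h$ satisfies $\Phi\ge\kappa\tau^2$. Here $\tau$ is as in Lemma \ref{gamma}\,$\mathrm{(a)}$.
\end{prop}

\begin{proof}
Otherwise there is a sequence with $N\to\infty$, $c/h\to0$ and $\limsup\Phi/\tau^2\le0$. Let $F$ and $E$ be the short and the long edge at the vertex where $f=c$. Let $F'$ be the short edge at the other end of $E$. Denote by $a,a'$ the measures of $F,F'$, and by $t_F,t_E,t_{F'}$ the oscillations of $f$ on the three edges. Note that $t_F=O(h/N)$.

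Orient the boundary in the order $F,E,F'$. The primitive vectors satisfy $e_E=N_1e_F+N_2e_{F'}$ with $\{N_1,N_2\}=\{N,N+1\}$. Since $df(e_F)=-t_F/a$ and $df(e_E)=t_E/7$, the function $f$ is nondecreasing along $F'$, and $N_2t_{F'}/a'=t_E/7+N_1t_F/a$. The values of $\theta$ at the far ends of $F,E,F'$ are therefore
\begin{equation}\label{xyz}
x=\frac c{c+t_F},\qquad y=\frac c{c+t_E},\qquad z=\frac{(1+O(1/N))\,c}{c+t_E+a't_F/a},
\end{equation}
and $\tau=\max\{x,y\}$.

At the short edge opposite to $F$ we have $t=h-o(h)$. The values of $t$ at $F'$ and at the short edge opposite to $F'$ add up to $h+o(h)$, and the former is the smaller one up to $o(h)$. So each of the five edges other than $F,E,F'$ has an end where $t\ge h/3$, and $\theta\le\tau$ on all five. By \eqref{edge} they contribute $O(\tau c/h)$ to $\Phi$. This is $o(\tau^2)$, because $c/(h\tau)\le(c+t_F)/h\to0$. Thus
\begin{equation}\label{three}
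2\Phi=ax(x-\gamma)+7y(y-\gamma)+a'yz(y+z-1-\gamma)+o(\tau^2).
\end{equation}
After passing to a subsequence there are three cases.

\noindent{\bf Case $\tau\to0$.}
Here $\gamma=O(\tau^2)$ by Lemma \ref{gamma}\,(a), and $a'z\le(1+o(1))ax$ by \eqref{xyz}. Hence $2\Phi\ge ax^2+7y^2-axy-o(\tau^2)$. This quadratic form is positive definite since $a<28$.

\noindent{\bf Case $x\to x_0>0$, $y\to0$.}
Lemma \ref{gamma}\,(a) gives
$$
\liminf2\Phi\ge ax_0(x_0-\psi(x_0))=a\psi(x_0)>0.
$$

\noindent{\bf Case $y\to y_0>0$.}
By Lemma \ref{gamma}\,(b), $\gamma=\psi(y)+o(1)$. If $t_F>0$, put $u=ac/t_F$ and $v=a(c+t_E)/t_F$. Then
$$
x=\frac u{u+a},\qquad y=\frac uv,\qquad z=\frac u{v+a'}+o(1),\qquad\psi(y)=\frac{u^2}{v(u+v)}.
$$
Up to $o(1)$, the three terms in \eqref{three} are $\psi(y)$ times
$$
\frac{(u+v)vp^2}a-up,\qquad7,\qquad\frac{(u+v)uq^2}{a'}-vq .
$$
By Lemma \ref{alg}, $2\Phi=\psi(y)(7-\Gamma)+o(1)\ge\psi(y)/2+o(1)$. For $t_F=0$ the same lower bound follows by continuity of the explicit terms.

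Each case contradicts the choice of the sequence.
\end{proof}

By Proposition \ref{octagon}, the critical points for $O_N$, normalized by $f(0)=1$, stay in a compact set of functions positive on $D$. On such sets $V$ converges in $C^2$ to the functional of $D$. The constant is a critical point for $O_N$ by symmetry. By Lemma \ref{square} it is the only one for large $N$, and it is nondegenerate. We now fix $N$ so large that this holds, and that the strict inequality \eqref{unstable} holds for $O_N$.

We record another consequence. Let $t\ge0$ be an affine function vanishing on $O_N$ only at one vertex. Let $L_1,L_2$ be the measures of the edges at that vertex, $t_1,t_2$ the values of $t$ at their far ends, and $R$ the rest of the boundary. Apply Proposition \ref{octagon} to $c+t$ and let $c\to0$. By \eqref{edge} and Lemma \ref{gamma}\,(a) we get
\begin{equation}\label{mass}
\frac{L_1}{t_1^2}+\frac{L_2}{t_2^2}-\int_R\frac{d\sigma}{t^2}=\lim_{c\to0}\frac{2\Phi}{c^2}>0 .
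\end{equation}

\subsection{The smooth surface}

\begin{prop}\label{smooth}
There is $\eta>0$ such that, for all small $\varepsilon$, every $f$ on $\Delta_{N,\varepsilon}$ with $c\le\eta h$ satisfies $\Phi>0$.
\end{prop}

\begin{proof}
Suppose that $\Phi\le0$ along a sequence with $\varepsilon\to0$, $h=1$ and $c\to0$. We may assume that $f|_{O_N}$ attains its minimum at a fixed vertex, and that $t$ converges to an affine function $t_\infty$. On $\Delta_{N,\varepsilon}$ the minimum is attained on the chain of minor edges replacing that vertex. Let $E_1,E_2$ be the main edges next to the chain and $L_1,L_2$ their measures. Let $t_1\le t_2$ be the values of $t$ at their far ends, and put $\tau=c/(c+t_1)$.

Let $k_i$ be the absolute value of $df$ on the primitive vector of $E_i$. The vectors of the chain are positive combinations of the vectors of $E_1$ and $E_2$, on which $df$ has opposite signs. So $t=O(\varepsilon)k_i$ at the near end of $E_i$, and
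\begin{equation}\label{slope}
t_i=(L_i+O(\varepsilon))\,k_i .
\end{equation}

Suppose first that $\tau\to\tau_0>0$ along a subsequence. Then $t_\infty$ vanishes on the limit of $E_1$, and $\theta$ tends to $1$ and $\tau_0$ at the ends of $E_1$. Every other main edge has an end where $\theta\to0$, and the minor edges have total measure $O(\varepsilon)$. By \eqref{edge} and Lemma \ref{gamma}\,(b), $2\Phi\to L_1\psi(\tau_0)>0$, a contradiction.

Hence $\tau\to0$. Let $\hat\Delta$ be the unbounded polygon formed by the chain and the rays extending $E_1$ and $E_2$. Lemma \ref{nef} applies to it, with $b_j=2$ or $b_j=N+1$. So its invariants satisfy $\hat\theta\ge1/2$ and $\hat\Phi\ge0$. The two polygons agree on $\{t\le t_1\}$. The density $\hat\rho$ is concave, so $\hat\rho(t)/t$ is nonincreasing. The part $\{t\ge t_1\}$ therefore has relative weight $O(\tau^2)$ in $\theta^4d\mu$ on $\hat\Delta$, and
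$$
\bar\theta=\hat\theta+O(\tau^2).
$$

Let $R$ be the part of $\partial\Delta_{N,\varepsilon}$ outside the chain, $E_1$ and $E_2$. Let $T_i$ be the part of the $i$-th ray beyond $E_i$. On $R$ and on $T_i$ we have $\theta\le\tau$. By \eqref{slope},
$$
\int_{T_i}\theta^2d\sigma=\frac{c^2}{k_i(c+t_i)}=(1+o(1))\frac{L_ic^2}{t_i^2},\qquad
\int_R\theta^2d\sigma=(1+o(1))\,c^2\int_R\frac{d\sigma}{t^2},
$$
and both are $O(\tau^2)$. Moreover $\int_{\partial\hat\Delta}\theta^2d\sigma=O(\varepsilon+\tau)=o(1)$. Consequently
\begin{align*}
\Phi-\hat\Phi&=(\hat\theta-\bar\theta)\int_{\partial\hat\Delta}\theta^2d\sigma+\Big(\int_R-\int_{T_1\cup T_2}\Big)\theta^2(\theta-\bar\theta)\,d\sigma\\
&=\bar\theta c^2\Big(\frac{L_1}{t_1^2}+\frac{L_2}{t_2^2}-\int_R\frac{d\sigma}{t^2}\Big)+o(\tau^2).
\end{align*}

We claim that the last bracket is at least $\kappa/t_1^2$. If $t_\infty$ vanishes on $O_N$ only at a vertex, this follows from \eqref{mass}. Otherwise $t_\infty$ vanishes on the limit of $E_1$, and $t_1\to0$. Each main edge in $R$ then has an end where $t\ge\kappa$. So
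$$
\int_R\frac{d\sigma}{t^2}=\frac{O(\varepsilon)}{t_1^2}+\frac{O(1)}{t_1}=o(t_1^{-2}),
$$
and the claim holds again. Thus $\Phi\ge\kappa\tau^2>0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nometric}]
Let $(M,\Omega)$ be the toric surface of $\Delta_{N,\varepsilon}$, with $\varepsilon$ small. By Proposition \ref{smooth}, as $\varepsilon\to0$ the normalized critical points stay in a compact set of functions positive on $O_N$. On such sets $V$ converges in $C^2$ to the functional of $O_N$, whose only critical point is the nondegenerate one at the constant. The constant is critical for $\Delta_{N,\varepsilon}$ by symmetry. Hence it is the only critical point for small $\varepsilon$.

Suppose that $f^{-2}g$ is a cKEM metric with $g$ in $\Omega$; we allow $f$ to be constant. By \cite{FO2} and \cite{La1}, $g$ is invariant under a maximal torus of the reduced automorphism group whose Lie algebra contains $J\mathrm{grad}_gf$. Maximal tori are conjugate, so we may assume that $g$ is toric and $f\in\mathcal P$. Then $f$ is a critical point of $V$, hence constant, and $g$ is a toric cscK metric. By \cite{Do}, this implies that the mean of every convex function over $\partial\Delta_{N,\varepsilon}$ with respect to $\sigma$ is at least its mean over $\Delta_{N,\varepsilon}$. For small $\varepsilon$ the function $|\mu_2|$ violates this inequality, by \eqref{unstable} and the choice of $N$.
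\end{proof}

\begin{rem}
The surface in Theorem \ref{nometric} has Picard number $4N+6$, and the class is rational when $\varepsilon$ is. Our proof gives no explicit value of $N$. We do not know whether the minimizer of Theorem \ref{main} carries a cKEM metric for every K\"ahler class on a toric del Pezzo surface.
\end{rem}

\end{document}
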